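\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tn}[1]{\|#1\|_{\diamond}}

\begin{document}

\title[Semi-greedy systems and rank one perturbations]{Weak semi-greedy systems and rank one perturbations of almost greedy bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berasategui and Lassalle proved that weak semi-greedy Markushevich bases of infinite dimensional Banach spaces are almost greedy. We characterize all weak semi-greedy systems in Banach spaces, without assuming totality or infinite dimension. They are exactly the rank one perturbations of almost greedy bases by a linear form that satisfies an explicit inequality, and the constants involved depend only on the weak semi-greedy constant and the weakness parameter. We also show that weak semi-greedy and semi-greedy systems coincide in every quasi-Banach space. Finally, the equivalence between semi-greedy and almost greedy Markushevich bases, which is known to fail in general quasi-Banach spaces, is shown to hold in all subspaces of quasi-Banach spaces with the bounded approximation property, in particular in $\ell_p$ and $H_p$ for $0<p<1$.
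\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $X$ is a $p$-Banach space ($0<p\le 1$) of dimension at least two, $\K$ is its scalar field, real or complex, and $X'$ is its dual. Banach spaces correspond to $p=1$, and by the Aoki--Rolewicz theorem every quasi-norm is equivalent to a $p$-norm for some $p$ (see \cite{KPR}). The index set $I$ is either $\N$ or $\{1,\dots,N\}$. By a \emph{system} we mean a family $(x_i)_{i\in I}\subset X$ whose linear span $X_{00}$ is dense and which has a bounded family of biorthogonal functionals $(x_i')_{i\in I}\subset X'$. A system is a \emph{Markushevich basis} if these functionals separate points.

When $I=\N$, the coefficients $x_i'(f)$ of any $f\in X$ tend to zero. We write $f^*_m$ for the $m$-th largest of their moduli, $\|f\|_\infty=f_1^*$, and $\|a\|_1=\sum_i|x_i'(a)|$ for $a\in X_{00}$. For a finite set $A\subset I$, let $X_A$ be the span of $(x_i)_{i\in A}$, and put
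$$
P_Af=\sum_{i\in A}x_i'(f)x_i,\qquad \one_A=\sum_{i\in A}x_i,\qquad d_A(f)=\dist(f,X_A).
$$
This distance is attained, and $d_A^p$ is subadditive. Let $\Sigma_m$ be the union of the spaces $X_A$ with $|A|\le m$, and let $\sigma_m(f)=\dist(f,\Sigma_m)$. Given $0<\tau\le 1$, a finite set $A$ is \emph{$\tau$-greedy} for $f$ if $|x_i'(f)|\ge\tau|x_j'(f)|$ whenever $i\in A$ and $j\notin A$. For $\tau=1$ it is called \emph{greedy}.

The following notions come from \cite{KT}, \cite{DKKT} and \cite{DKK}, respectively.

\begin{definition}
A system is \emph{quasi-greedy}, \emph{almost greedy} or \emph{semi-greedy} if there is a constant such that, respectively,
$$
\|P_Gf\|\le K_q\|f\|,\qquad \|f-P_Gf\|\le K_a\|f-P_Bf\|,\qquad d_G(f)\le K_s\sigma_{|G|}(f)
$$
for all $f\in X$, all greedy sets $G$ for $f$ and all $B$ with $|B|\le |G|$. The symbols $K_q$, $K_a$ and $K_s$ denote the least such constants.
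\end{definition}

Berasategui and Lassalle \cite{BL} weakened the last condition by requiring only one good $\tau$-greedy set of each size. We will also allow that set to be larger than the competing ones by a fixed factor, as is done for greedy sums in \cite[Theorem~3.3]{DKKT}.

\begin{definition}\label{def:wsg}
Let $0<\tau\le1$, $\Lambda\in\N$ and $K\ge1$. A system is WSG($\tau,\Lambda$) with constant $K$ if for every $f\in X$ and $m\in\N$ there is a $\tau$-greedy set $A$ for $f$ such that
$$
|A|\le\Lambda m\qquad\text{and}\qquad d_A(f)\le K\sigma_m(f).
$$
For $\Lambda=1$ the system is called \emph{weak semi-greedy}, or WSG($\tau$).
\end{definition}

A $\tau$-greedy set remains so when one adds to it the index of a largest remaining coefficient. Hence WSG($\tau$) is the property defined in \cite{BL}. It includes the branch semi-greedy bases of \cite{DKSW}.

Dilworth, Kalton and Kutzarova \cite{DKK} showed that almost greedy bases are semi-greedy, and proved the converse for Schauder bases of Banach spaces with finite cotype. Bern\'a \cite{B19} removed the cotype assumption. The main result of \cite{BL}, Theorem~4.2, states that a WSG($\tau$) Markushevich basis of an infinite dimensional Banach space is almost greedy. Its bounds involve a separation constant $M_{fs}$, and the finite dimensional version \cite[Theorem~5.6]{BL} involves the basis constant. Examples~4.4 and~4.5 of \cite{BL} show that neither these extra constants nor totality can simply be omitted. Moreover, by \cite[Proposition~4.9]{BL}, a WSG($\tau$) system in a Banach space that is not total yields an almost greedy basis after a rank one correction. That result does not say which corrections can occur, and it has no content in finite dimensions. Versions with gaps, including nontotal systems, and versions with weights are studied in \cite{BB} and \cite{BL2}. Nontotal semi-greedy systems are built from subsymmetric bases in \cite[Proposition~4.2]{ABM}.

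In quasi-Banach spaces, semi-greedy Schauder bases are almost greedy \cite{BCH}, and the question for more general bases is listed in \cite{AAT}. Bern\'a \cite{B26} recently constructed a semi-greedy Markushevich basis of a nonlocally convex space that is not quasi-greedy.

Our first aim is to describe all weak semi-greedy systems in Banach spaces. We prove (Theorem~\ref{thm:main}) that a system in a Banach space of any dimension is weak semi-greedy if and only if there are an almost greedy basis $(y_i)_{i\in I}$ of a Banach space and scalars $(\lambda_i)_{i\in I}$ such that
$$
\Big\|\sum_i a_ix_i\Big\|\approx\Big\|\sum_i a_iy_i\Big\|+\Big|\sum_i\lambda_ia_i\Big|
$$
and, whenever $|B|\le|A|$,
$$
\Big|\sum_{i\in B}\lambda_ia_i\Big|\lesssim\Big(1+\frac{\sum_{i\in A}|\lambda_i|}{\|\sum_{i\in A}y_i\|}\Big)\Big\|\sum_{i\in B}a_iy_i\Big\|.
$$
All the constants, including the almost greedy constant of $(y_i)$, depend only on $K$ and $\tau$. The system is almost greedy exactly when the linear form $\lambda$ is bounded with respect to $(y_i)$, and then $K_a\approx K_q\approx1+\|\lambda\|$. Thus a single linear form accounts for the failure of the equivalence, both for nontotal systems and in finite dimensions.

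Our second aim is to go beyond local convexity. We show that in every $p$-Banach space, WSG($\tau,\Lambda$) systems are semi-greedy, and we characterize them (Theorem~\ref{thm:transfer}). For $\Lambda=1$ the semi-greedy constant depends only on $K$, $\tau$ and $p$. We then prove that the rank one description, and with it the equivalence for Markushevich bases, holds in a class of quasi-Banach spaces that contains all Banach spaces and all subspaces of spaces with the bounded approximation property (Theorem~\ref{thm:quasi}). We do not attempt to optimize the dependence of the constants on $K$ and $\tau$.

Section~\ref{sec:ag} collects two facts about almost greedy systems. In Section~\ref{sec:transfer} we introduce a transfer property and prove that it characterizes semi-greedy systems. Section~\ref{sec:banach} contains the main theorem and its consequences, and Section~\ref{sec:quasi} deals with nonlocally convex spaces.

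\section{Almost greedy systems.}\label{sec:ag}

The results of this section are standard (see \cite{AABW}, \cite{DKKT}). We include proofs because we need them uniformly in the dimension. From now on,
$$
n:=\lfloor N/2\rfloor\ \text{ if } I=\{1,\dots,N\},\qquad n:=\infty\ \text{ if } I=\N.
$$
Note that $N\le 3n$ in the first case. For an almost greedy system $(y_i)_{i\in I}$ we use the fundamental function in the form
$$
\varphi(m)=\sup\{\|z\|\colon z\in\Sigma_m,\ \|z\|_\infty\le1\}.
$$

\begin{lemma}\label{lem:ag}
An almost greedy system $(y_i)_{i\in I}$ in a $q$-Banach space $Y$ is a Markushevich basis. Moreover, there is $C$, depending only on $K_a$ and $q$, such that
$$
\|P_Gy\|\le C\|y\|\qquad\text{and}\qquad \varphi(m)y_m^*\le C\|y\|
$$
for all $y\in Y$, all greedy sets $G$ for $y$ and all $m\in I$. In particular, $C^{-1}\varphi(|A|)\le\|\one_A\|\le\varphi(|A|)$.
\end{lemma}

\begin{proof}
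Taking $B=\emptyset$ in the definition gives the bound for $P_Gy$. If all coefficients of $y$ vanish and $a\in Y_{00}$, then $\supp(a)$ is greedy for $y-a$. Hence $\|y\|\le K_a\|y-a\|$, and $y=0$ by density.

Suppose that $v\in Y_G$ and $z\in Y_A$, where $A\cap G=\emptyset$ and $|A|\le|G|$, and that the coefficients of $v$ on $G$ have modulus at least $\|z\|_\infty$. The definition applied to $v+z$ gives $\|z\|\le K_a\|v\|$.

Now let $z\in\Sigma_m$ with $\|z\|_\infty\le y_m^*$. Put $k=\min\{m,n\}$, take a greedy set $G$ for $y$ with $|G|=k$, and let $v=P_Gy$. The vector $z-P_Gz$ splits into three elements of $\Sigma_k$ supported off $G$, each of norm at most $K_a\|v\|$. If $A$ is a set of cardinality $k$ disjoint from $G$, then $\|P_Gz\|\le K_a\|y_m^*\one_A\|\le K_a^2\|v\|$. This proves the second estimate.
\end{proof}

\begin{lemma}\label{lem:completion}
Let $\|\cdot\|_Y$ be a $q$-norm on $X_{00}$ that dominates $\|\cdot\|_\infty$ and satisfies the almost greedy inequality on $X_{00}$. Then $(x_i)_{i\in I}$ is an almost greedy basis of the completion $Y$, with the same constant.
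\end{lemma}

\begin{proof}
The coordinate functionals extend to a bounded family in $Y'$. Let $G$ be greedy for $y\in Y$, and let $a_k\in X_{00}$ tend to $y$. Replace the coefficients of $a_k$ on $G$ by those of $y$, with their moduli increased by $\|y-a_k\|_\infty$. The new vectors still tend to $y$ and have $G$ as a greedy set, so the inequality passes to the limit.
\end{proof}

\section{The transfer property.}\label{sec:transfer}

If $(y_i)_{i\in I}$ is a system in a space $Y$ and $a=\sum_ia_ix_i\in X_{00}$, we write $\|a\|_Y=\|\sum_ia_iy_i\|$. Distances $d_A$ are always computed in $X$.

\begin{definition}
A system $(x_i)_{i\in I}$ has the \emph{transfer property} if there are an almost greedy basis $(y_i)_{i\in I}$ of a $q$-Banach space $Y$ and $C>0$ such that $\|a\|_Y\le C\|a\|$ for all $a\in X_{00}$, and
$$
d_A(a)\le C\|a\|_Y\qquad\text{for all finite $A\subset I$ and all $a\in\Sigma_{|A|}$.}
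$$
\end{definition}

In other words, a vector with $m$ terms can be moved to any other $m$ coordinates, at a cost controlled by a smaller, almost greedy quasi-norm. Explicit transfers of this kind are used in \cite[Examples~4.4 and~4.5]{BL} and in \cite{B26}. We show that they are available in every semi-greedy system.

Until Theorem~\ref{thm:transfer}, $(x_i)_{i\in I}$ is a WSG($\tau,\Lambda$) system with constant $K$. For $m\in\N$, set
$$
\psi(m)=\inf\{\|f\|\colon f^*_{\min\{m,n\}}\ge1\},\qquad \kappa=\sup_{i,j\in I}\frac{d_{\{j\}}(x_i)}{\psi(1)}.
$$
The function $\psi$ is positive and nondecreasing, and
\begin{equation}\label{eq:psi}
\psi(m)f_m^*\le\|f\|\qquad(f\in X,\ m\in I).
\end{equation}
We will see in Lemma~\ref{lem:flat} that $\kappa$ is finite. For such systems, the constants implicit in $\lesssim$ and $\approx$ depend only on $p$, $K$, $\tau$, $\Lambda$ and, if $\Lambda>1$, on $\kappa$. Thus, \emph{for WSG($\tau$) systems they depend only on $p$, $K$ and $\tau$.}

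As in \cite{DKK}, \cite{B19} and \cite{BL}, we apply the algorithm to vectors whose $\tau$-greedy sets are forced to lie in a known region.

\begin{lemma}\label{lem:force}
Suppose that at least $\Lambda k$ coefficients of $f$ have modulus at least $t>0$. Then there is a set $A\subset\{i\colon|x_i'(f)|\ge\tau t\}$ with $|A|\le\Lambda k$ and $d_A(f)\le K\sigma_k(f)$.
\end{lemma}

\begin{proof}
Let $A$ be given by Definition~\ref{def:wsg}, and let $D$ consist of $\Lambda k$ indices at which the coefficients have modulus at least $t$. Either $A=D$, or some element of $D$ lies outside $A$. In both cases $|x_i'(f)|\ge\tau t$ on $A$.
\end{proof}

\begin{lemma}\label{lem:kappa}
If $\Lambda=1$, then $\kappa$ is bounded in terms of $p$, $K$ and $\tau$.
\end{lemma}

\begin{proof}
Write $\delta(i,j)=d_{\{j\}}(x_i)/\psi(1)$, and let $i\ne j$. Lemma~\ref{lem:force}, applied to $f=x_j+\frac\tau2x_i$ with $k=t=1$, gives $d_{\{j\}}(f)\le Kd_{\{i\}}(f)$. That is,
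\begin{equation}\label{eq:sym}
\delta(i,j)\le2K\tau^{-1}\delta(j,i).
\end{equation}
If $\|x_i-cx_j\|=d_{\{j\}}(x_i)$, then $|c|\le\delta(i,j)$ by \eqref{eq:psi}. Hence, for every $l$,
\begin{equation}\label{eq:trans}
\delta(i,l)^p\le\delta(i,j)^p\big(1+\delta(j,l)^p\big).
\end{equation}

Choose $g$ and $i_0$ with $\|g\|\le2\psi(1)$ and $|x_{i_0}'(g)|\ge1$, and fix $i\ne i_0$. One of the two numbers $\pm\tau/2-x_i'(g)$, call it $c$, has modulus at least $\tau/2$. The $i$-th coefficient of $g+cx_i$ has modulus $\tau/2$. So Lemma~\ref{lem:force} gives $j\ne i$ with $d_{\{j\}}(g+cx_i)\le K\|g\|$, and thus $\delta(i,j)\lesssim1$.

Take $h=x_i-c'x_j$ with $\|h\|\lesssim\psi(1)$. For $l\notin\{i,j\}$, Lemma~\ref{lem:force} applied to $h+\frac\tau2x_l$ gives $r\in\{i,j\}$ with $d_{\{r\}}(h+\frac\tau2x_l)\le K\|h\|$, so $\delta(l,r)\lesssim1$. By \eqref{eq:trans}, $\delta(l,j)\lesssim1$ for every $l$. Now \eqref{eq:sym} and \eqref{eq:trans} give the bound for all pairs.
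\end{proof}

\begin{lemma}\label{lem:flat}
The number $\kappa$ is finite. If $|A|=m\ge1$, $k\ge m$ and $z\in\Sigma_k$, then
\begin{equation}\label{eq:flat}
d_A(z)\lesssim(k/m)^{1/p}\psi(m)\|z\|_\infty.
\end{equation}
Moreover, for all $k\ge m\ge 1$,
\begin{equation}\label{eq:doubling}
\psi(k)\lesssim(k/m)^{1/p}\psi(m).
\end{equation}
\end{lemma}

\begin{proof}
Let $L=4\Lambda^3$. Assume first that $L\le m\le n$, and put $r=\lfloor m/L\rfloor\ge m/(2L)$. Choose $g$ with $g_m^*\ge1$ and $\|g\|\le2\psi(m)$, and any set $B$ with $|B|=\Lambda r$. For $t\in\{0,\tau/2\}$ let
$$
g_t=g-P_Bg+t\one_B.
$$
At least $m-\Lambda r\ge\Lambda^2r$ coefficients of $g_t$ have modulus at least $1$, and $\sigma_{\Lambda r}(g_t)\le\|g\|$. By Lemma~\ref{lem:force} there is $w_t\in\Sigma_{\Lambda^2r}$, supported off $B$, with $\|g_t-w_t\|\le K\|g\|$. The vector
$$
h=\frac2\tau\big((g_{\tau/2}-w_{\tau/2})-(g_0-w_0)\big)=\one_B-\frac2\tau(w_{\tau/2}-w_0)
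$$
has coefficients equal to $1$ on $B$ and satisfies $\|h\|\lesssim\psi(m)$. Its support $S$ has at most $3\Lambda^2r$ elements.

Let $z\in\Sigma_r$ with $\|z\|_\infty\le\tau/2$. Applying Lemma~\ref{lem:force} to $f=h+z-P_Sz$, we get
$$
d_S(z)=d_S(f)\le K\sigma_r(f)\le K\|h\|.
$$
Since $A$ is a union of at most $2L$ sets with at most $r$ elements, it follows that $d_S(\one_A)\lesssim\psi(m)$. Next apply Lemma~\ref{lem:force} to $f=\one_A+z-P_Az$, with $4\Lambda^2r\le m/\Lambda$ in the role of $k$. As $|S\cup\supp(z)|\le4\Lambda^2r$,
$$
d_A(z)=d_A(f)\le Kd_{S\cup\supp(z)}(f)\le Kd_S(\one_A)\lesssim\psi(m).
$$
Splitting an element of $\Sigma_k$ into $\lceil k/r\rceil$ elements of $\Sigma_r$ gives \eqref{eq:flat} in this case.

So far $\kappa$ has not been used. If $I=\N$, fix $A$ with $|A|=L$. For $i\notin A$ we have $\|x_i\|\le\|\mathrm{Id}-P_A\|\,d_A(x_i)$, so
\begin{equation}\label{eq:bounded}
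\sup_{i\in I}\|x_i\|<\infty.
\end{equation}
This is trivial for finite $I$. Hence $\kappa<\infty$.

For $m<L$, \eqref{eq:flat} follows from $d_A(x_i)\le\kappa\psi(1)$ and Lemma~\ref{lem:kappa}. For $m>n$, replace $A$ by a subset with $n\ge m/3$ elements.

To prove \eqref{eq:doubling} we may assume $k\le n$. Take disjoint sets $A$ and $B$ with $|A|=m$ and $|B|=k$. Then $\psi(k)\le d_A(\one_B)$, and \eqref{eq:flat} applies.
\end{proof}

\begin{lemma}\label{lem:greedy}
If $G$ is a greedy set for $f\in X$ and $|A|=|G|$, then $d_A(P_Gf)\lesssim\|f\|$.
\end{lemma}

\begin{proof}
Let $m=|G|\ge1$ and $k=\lfloor m/\Lambda\rfloor$. If $k=0$, Lemma~\ref{lem:flat} and \eqref{eq:psi} give $d_A(P_Gf)\lesssim\psi(1)f_1^*\le\|f\|$.

Otherwise, let $H\subset G$ be a greedy set for $f$ with $|H|=k$. For $t>f_k^*$, put $g=f-P_Hf+2t\tau^{-1}\one_A$. The coefficients of $g$ have modulus at least $t/\tau$ on $A$, and less than $t$ off $A$. By Lemmas~\ref{lem:force} and~\ref{lem:flat},
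$$
d_A(f-P_Hf)=d_A(g)\le Kd_H(g)\lesssim\|f\|+t\,d_H(\one_A)\lesssim\|f\|+t\psi(k).
$$
Letting $t\to f_k^*$ and using \eqref{eq:psi}, we get $d_A(f-P_Hf)\lesssim\|f\|$. Lemma~\ref{lem:flat} also gives $d_A(P_{G\setminus H}f)\lesssim\psi(k)f_k^*\le\|f\|$. Since $P_Gf=f-(f-P_Hf)+P_{G\setminus H}f$, the result follows.
\end{proof}

We can now define the smaller quasi-norm. For $a\in X_{00}$, let
$$
\tn{a}=\sup\big\{\psi(m)a_m^*+d_A(P_Ga)\colon m\in I,\ |A|=|G|=m,\ G\text{ greedy for }a\big\}.
$$

\begin{proposition}\label{prop:core}
For $a,b\in X_{00}$, the following hold:
\begin{enumerate}[\upshape (a)]
\item\label{c:a} $\psi(m)a_m^*\le\tn a\lesssim\|a\|$ for all $m\in I$.
\item\label{c:b} $\tn a\lesssim\psi(k)\|a\|_\infty$ if $a\in\Sigma_k$.
\item\label{c:c} $d_A(a)\le\tn a$ if $a\in\Sigma_{|A|}$. Also, $d_A(a)\lesssim(k/|A|)^{1/p}\tn a$ if $a\in\Sigma_k$ and $k\ge|A|\ge1$.
\item\label{c:d} $\tn{a+b}\lesssim\tn a+\tn b$.
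\item\label{c:e} $\tn{a-P_Ga}\lesssim\tn{a-P_Ba}$ if $G$ is greedy for $a$ and $|B|\le|G|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part \ref{c:a} follows from \eqref{eq:psi} and Lemma~\ref{lem:greedy}.

In \ref{c:b}, the terms of the supremum with $m\le k$ are bounded by \eqref{eq:flat}. If $m>k$, then $a_m^*=0$ and $P_Ga=a$, and we apply \eqref{eq:flat} to a subset of $A$ with $k$ elements.

The first assertion of \ref{c:c} is clear. For the second, take a greedy set $G$ with $|G|=|A|$ and apply \eqref{eq:flat} to $a-P_Ga$, whose coefficients are bounded by $a^*_{|A|}$.

To prove \ref{c:d}, fix $A$ with $|A|=m$, and greedy sets $G$, $G_a$, $G_b$ of cardinality $m$ for $a+b$, $a$, $b$. With $l=\lceil m/2\rceil$ we have $(a+b)_m^*\le a_l^*+b_l^*$. The vector
$$
e=P_G(a+b)-P_{G_a}a-P_{G_b}b
$$
belongs to $\Sigma_{3m}$ and equals $(a-P_{G_a}a)+(b-P_{G_b}b)-(a+b-P_G(a+b))$. Hence $\|e\|_\infty\le2(a_l^*+b_l^*)$. By Lemma~\ref{lem:flat},
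$$
\psi(m)(a+b)_m^*+d_A(e)\lesssim\psi(l)(a_l^*+b_l^*)\le\tn a+\tn b.
$$
Since $d_A(P_{G_a}a)\le\tn a$ and $d_A(P_{G_b}b)\le\tn b$, we obtain \ref{c:d}.

For \ref{c:e}, we first check that $\tn{P_Ha}\le\tn a$ when $H$ is greedy for $a$. We may assume $0\ne P_Ha\ne a$. A greedy set for $P_Ha$ of cardinality $m\le|H|$ is then contained in $H$ and is greedy for $a$, so these terms of the supremum also occur for $a$. A term with $m>|H|$ equals $d_A(P_Ha)$, which is at most $d_{A'}(P_Ha)\le\tn a$ for any $A'\subset A$ with $|A'|=|H|$.

Now let $f=a-P_Ba$ and $k=|G\setminus B|\ge|B\setminus G|$, where we may assume $k\ge1$. The set $G\setminus B$ is greedy for $f$, and
$$
a-P_Ga=f-P_{G\setminus B}f+P_{B\setminus G}a.
$$
By \ref{c:b} and \ref{c:a}, $\tn{P_{B\setminus G}a}\lesssim\psi(k)f_k^*\le\tn f$. An application of \ref{c:d} finishes the proof.
\end{proof}

\begin{theorem}\label{thm:transfer}
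Let $(x_i)_{i\in I}$ be a system in a $p$-Banach space. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item\label{t:wsg} The system is WSG($\tau,\Lambda$) for some $\tau$ and $\Lambda$.
\item\label{t:tr} The system has the transfer property.
\item\label{t:all} There is $M$ such that $d_A(f)\le Ms^{-1}\sigma_{|A|}(f)$ for all $f\in X$, all $0<s\le1$ and all $s$-greedy sets $A$ for $f$.
\item\label{t:sg} The system is semi-greedy.
\end{enumerate}
The constant $M$ is bounded in terms of $p$ and the constants in \ref{t:tr}. If the system is WSG($\tau$) with constant $K$, then $K_s$ and $M$ are bounded in terms of $p$, $K$ and $\tau$ only.
\end{theorem}

\begin{proof}
Clearly \ref{t:all} $\Longrightarrow$ \ref{t:sg} $\Longrightarrow$ \ref{t:wsg}.

Assume \ref{t:wsg}. By Proposition~\ref{prop:core}\ref{c:d} and the Aoki--Rolewicz theorem, there is a $q$-norm $\|\cdot\|_Y\approx\tn\cdot$ on $X_{00}$ with $1/q\lesssim1$. Parts \ref{c:a}, \ref{c:c} and \ref{c:e} of that proposition, together with Lemma~\ref{lem:completion}, give \ref{t:tr}.

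Assume \ref{t:tr}. In the rest of the proof, implicit constants depend on $p$ and on the constants in \ref{t:tr}. The map $x_i\mapsto y_i$ extends to a bounded operator $T\colon X\to Y$ that preserves all coefficients. Let $A$ be $s$-greedy for $f$, let $z\in X_B$ with $|B|=|A|$, and put $g=f-z$. We must show that $d_A(f)\lesssim s^{-1}\|g\|$, and we may assume that $k=|A\setminus B|=|B\setminus A|\ge1$.

The coefficients of $f$ and $g$ agree on $A\setminus B$, so $|x_j'(f)|\le s^{-1}g_k^*$ for $j\notin A$. Take a greedy set $G$ for $g$ with $|G|=k$, and let
$$
v=z+P_Gg=f-(g-P_Gg).
$$
Then $v-P_Av$ is supported on $(B\setminus A)\cup G$, and its coefficients are bounded by $2s^{-1}g_k^*$. Splitting it into two elements of $\Sigma_k$ and using Lemma~\ref{lem:ag}, we get
$$
d_A(v)\lesssim s^{-1}\varphi(k)g_k^*\lesssim s^{-1}\|Tg\|\lesssim s^{-1}\|g\|.
$$
Likewise, $d_A(P_Gg)\lesssim\|P_Gg\|_Y\lesssim\|Tg\|\lesssim\|g\|$. Since $f=g-P_Gg+v$, this proves \ref{t:all}.
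\end{proof}

\begin{corollary}\label{cor:basic}
Let $(x_i)_{i\in I}$ be a WSG($\tau,\Lambda$) system in a $p$-Banach space. Suppose that $I=\N$ and some subsequence is basic with constant $b$, or that $I$ is finite and the basis constant is $b$. Then the system is almost greedy, and $K_a\lesssim b$.
\end{corollary}

\begin{proof}
Given $a\in X_{00}$, choose $m\le n$ with $a\in\Sigma_{3m}$. Take sets $A_1$, $A_2$, each of $m$ indices of the basic sequence, with $\max A_1<\min A_2$. By Proposition~\ref{prop:core}\ref{c:c} there are $w_j\in X_{A_j}$ with $\|a-w_j\|\lesssim\tn a$. Then $\|w_1\|\le b\|w_1-w_2\|\lesssim b\tn a$, so $\|a\|\lesssim b\tn a$. Now apply parts \ref{c:a} and \ref{c:e} of Proposition~\ref{prop:core} and Lemma~\ref{lem:completion}.
\end{proof}

\begin{remark}
In Theorem~\ref{thm:transfer}, the bound $\Lambda m$ cannot be replaced by any integer valued function $h(m)\ge2m$ with $h(m)/m\to\infty$. Indeed, the weight $w_j=\sup\{m/h(m)\colon h(m)\ge j\}$ is nonincreasing and tends to zero. Consider the natural $1$-unconditional basis of $\ell_1\oplus_1d(w,1)$, where $d(w,1)$ is the Lorentz sequence space. Here $\sum_jw_jf_j^*\le\|f\|\le\|f\|_1$.

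Let $G$ be greedy for $f$ with $|G|=h(m)$, let $\alpha=f^*_{h(m)}$, and let $z\in X_B$ with $|B|\le m$. Then
$$
\|P_{B\setminus G}f\|\le m\alpha\le2\alpha(h(m)-m)w_{h(m)}\le2\|f-z\|,
$$
so $\|f-P_Gf\|\le3\sigma_m(f)$. However, the basis is not democratic, so by Corollary~\ref{cor:basic} and Lemma~\ref{lem:ag} it is not semi-greedy.
\end{remark}

\section{Weak semi-greedy systems in Banach spaces.}\label{sec:banach}

We begin with the perturbations that appear in the main theorem. The next definition and lemma do not require local convexity.

\begin{definition}
Let $(y_i)_{i\in I}$ be an almost greedy basis of a $q$-Banach space $Y$, and let $\lambda$ be a linear form on $X_{00}$, with $\lambda_i=\lambda(x_i)$. The system $(x_i)_{i\in I}$ is the \emph{rank one perturbation} of $(y_i)_{i\in I}$ by $\lambda$, with constant $C$, if
\begin{equation}\label{eq:R}
C^{-1}\|a\|\le\|a\|_Y+|\lambda(a)|\le C\|a\|\qquad(a\in X_{00}).
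\end{equation}
We write $\|\lambda\|_{Y'}\in[0,\infty]$ for the norm of $\lambda$ on $(X_{00},\|\cdot\|_Y)$, and $\|\lambda\|_A$ for the norm of its restriction to $(X_A,\|\cdot\|_Y)$.
\end{definition}

\begin{lemma}\label{lem:rank}
Suppose that \eqref{eq:R} holds.
\begin{enumerate}[\upshape (a)]
\item\label{r:a} If $\|\lambda\|_{Y'}<\infty$, then $(x_i)$ is equivalent to $(y_i)$, so it is almost greedy. Otherwise, $x_i\mapsto(y_i,\lambda_i)$ extends to an isomorphism of $X$ onto $Y\oplus\K$, and $\bigcap_i\ker x_i'$ is one dimensional.
\item\label{r:b} If there is $D$ such that
\begin{equation}\label{eq:D0}
\|\lambda\|_B\le D(1+\|\lambda\|_A)\qquad\text{whenever }|A|=|B|<\infty,
\end{equation}
then $(x_i)$ is semi-greedy, with constant depending only on $p$, $q$, $C$, $D$ and the almost greedy constant of $(y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first assertion of \ref{r:a} is clear. In any case, $x_i\mapsto(y_i,\lambda_i)$ extends to an isomorphic embedding of $X$ into $Y\oplus\K$. If $\lambda$ is unbounded, there are $a_k$ with $\|a_k\|_Y\to0$ and $\lambda(a_k)=1$. So the range contains $(0,1)$, and hence it is the whole space. Since $(y_i)$ is a Markushevich basis, the vectors with null coefficients correspond to $\{0\}\oplus\K$.

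For \ref{r:b} we check the transfer property. Let $a\in\Sigma_{|A|}$. If $\|\lambda\|_A\le1$, then $|\lambda(a)|\le2D\|a\|_Y$, and $d_A(a)\le C(1+2D)\|a\|_Y$. Otherwise, choose $w\in X_A$ with $\lambda(w)=\lambda(a)$ and
$$
\|w\|_Y=|\lambda(a)|/\|\lambda\|_A\le2D\|a\|_Y.
$$
Then $d_A(a)\le C\|a-w\|_Y$, which is at most a constant times $\|a\|_Y$. Now apply Theorem~\ref{thm:transfer}.
\end{proof}

To go in the opposite direction we need to control the coefficients of a transferred vector. We use the following consequence of the theorems of Elton \cite{Elton}, for real scalars, and Pajor \cite{Pajor}, for complex scalars.

\begin{theorem}[Elton, Pajor]\label{thm:EP}
For every $\delta>0$ there is $c>0$ with the following property. Let $v_1,\dots,v_r$ lie in the unit ball of a normed space, and suppose that $\|\sum_i\varepsilon_iv_i\|\ge\delta r$ for all scalars $\varepsilon_i$ of modulus one. Then there is $A\subset\{1,\dots,r\}$ with $|A|\ge cr$ such that $\|\sum_{i\in A}a_iv_i\|\ge c\sum_{i\in A}|a_i|$ for all scalars $(a_i)_{i\in A}$.
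\end{theorem}

Passing to a quotient shows that the theorem also applies to seminorms. In the next two lemmas, $(x_i)_{i\in I}$ is a WSG($\tau,\Lambda$) system in a Banach space $X$, and we keep the notation and conventions of Section~\ref{sec:transfer}.

\begin{lemma}\label{lem:key}
If $|Q|=m\ge1$, $a\in\Sigma_m$ and $\phi\in X'$, then
$$
|\phi(a)|\lesssim\Big(\|\phi\|+\frac1{\psi(m)}\sum_{i\in Q}|\phi(x_i)|\Big)\tn a.
$$
\end{lemma}

\begin{proof}
Assume that $\tn a=1$. Let $\beta$ be the mean of $|\phi(x_i)|$ over $Q$, and let $R=\{i\in Q\colon|\phi(x_i)|\le2\beta\}$. Then $r:=|R|\ge m/2$. Define a seminorm on $X_{00}$ by
$$
\nu(w)=\inf\Big\{\|f\|+|t|+\frac{\psi(r)}r\|v\|_1\colon w=f+ta+v,\ f,v\in X_{00},\ t\in\K\Big\}.
$$
Clearly $\nu(x_i)\le\psi(r)/r$.

Suppose that $\sum_{i\in R}\varepsilon_ix_i=f+ta+v$, with $|\varepsilon_i|=1$. If $\|v\|_1\ge r/4$, the expression in the infimum is at least $\psi(r)/4$. Otherwise, fewer than $r/2$ coefficients of $v$ have modulus at least $1/2$. Then $(f+ta)_l^*\ge1/2$ for $l=\lceil r/2\rceil$, and \eqref{eq:doubling} and Proposition~\ref{prop:core} give
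$$
\psi(r)\lesssim\psi(l)(f+ta)_l^*\le\tn{f+ta}\lesssim\|f\|+|t|.
$$
Thus $\nu(\sum_{i\in R}\varepsilon_ix_i)\gtrsim\psi(r)$ for all choices of signs. By Theorem~\ref{thm:EP} there is $A\subset R$ with $|A|\gtrsim m$ such that
$$
\nu(w)\gtrsim\frac{\psi(r)}r\|w\|_1\qquad(w\in X_A).
$$
Proposition~\ref{prop:core}\ref{c:c} provides $w\in X_A$ with $\|a-w\|\lesssim1$. Then $\nu(w)\le\|w-a\|+1\lesssim1$, so $\|w\|_1\lesssim r/\psi(r)\lesssim m/\psi(m)$. Finally,
$$
|\phi(a)|\le\|\phi\|\|a-w\|+2\beta\|w\|_1\lesssim\|\phi\|+\frac{m\beta}{\psi(m)}.\qedhere
$$
\end{proof}

\begin{lemma}\label{lem:plane}
Let $I=\{1,\dots,N\}$, and write $\|\phi\|_1=\sum_{i\in I}|\phi(x_i)|$ for $\phi\in X'$. Every two dimensional subspace $E\subset X'$ contains some $\phi\ne0$ with $\|\phi\|_1\lesssim\psi(N)\|\phi\|$.
\end{lemma}

\begin{proof}
Let $\phi\in X'$, $|Q|=m\ge 1$ and $|B|\le m$. Apply Lemma~\ref{lem:key} to a vector $a\in X_B$ with unimodular coefficients such that $\phi(a)=\sum_{i\in B}|\phi(x_i)|$. Since $\tn a\lesssim\psi(m)$, we get
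$$
\sum_{i\in B}|\phi(x_i)|\lesssim\psi(m)\|\phi\|+\sum_{i\in Q}|\phi(x_i)|.
$$
Covering $I$ with at most $2N/m$ such sets $B$, we find $C_0\lesssim1$ such that
\begin{equation}\label{eq:cover}
\frac{\|\phi\|_1}N\le C_0\Big(\frac{\psi(N)}{|Q|}\|\phi\|+\max_{i\in Q}|\phi(x_i)|\Big)
\end{equation}
for all $\phi\in X'$ and all nonempty $Q\subset I$.

Let $\phi_1,\phi_2$ be an Auerbach basis of $E$ for the norm $\|\cdot\|_1/N$. Thus $\|\phi_j\|_1=N$ and $\|s\phi_1+t\phi_2\|_1\ge N\max\{|s|,|t|\}$. For at least $N/2$ indices $i$, the point $(\phi_1(x_i),\phi_2(x_i))$ lies in the ball of radius $4$ of $\ell_1^2$. Partition this ball into $J\lesssim1$ sets of diameter at most $1/(2C_0)$. There is $Q\subset I$ with $|Q|\ge N/(2J)$ whose points all lie in one of these sets.

Pick $i_0\in Q$, and scalars with $\max\{|s|,|t|\}=1$ such that $\phi=s\phi_1+t\phi_2$ vanishes at $x_{i_0}$. Then
$$
\max_{i\in Q}|\phi(x_i)|\le\frac1{2C_0}\le\frac{\|\phi\|_1}{2C_0N}.
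$$
Substituting in \eqref{eq:cover}, we obtain $\|\phi\|_1\le4C_0J\psi(N)\|\phi\|$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{thm:main}
Let $(x_i)_{i\in I}$ be a system in a Banach space of finite or infinite dimension. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item\label{m:wsg} The system is WSG($\tau,\Lambda$) for some $\tau$ and $\Lambda$.
\item\label{m:sg} The system is semi-greedy.
\item\label{m:rank} The system is the rank one perturbation of an almost greedy basis $(y_i)_{i\in I}$ of a Banach space $Y$ by a linear form $\lambda$, and there is $D$ such that
\begin{equation}\label{eq:D}
|\lambda(a)|\le D\Big(1+\frac{\sum_{i\in A}|\lambda_i|}{\|\one_A\|_Y}\Big)\|a\|_Y
\end{equation}
for all finite nonempty $A\subset I$ and all $a\in\Sigma_{|A|}$.
\end{enumerate}
If the system is WSG($\tau$) with constant $K$, then the almost greedy constant of $(y_i)$ and the constants $C$ in \eqref{eq:R} and $D$ in \eqref{eq:D} can be bounded in terms of $K$ and $\tau$ only. Conversely, $K_s$ is bounded in terms of these three constants.
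\end{theorem}

\begin{proof}
The implication \ref{m:sg} $\Longrightarrow$ \ref{m:wsg} is clear. Testing $\lambda$ on a vector with unimodular coefficients on $A$ gives $\sum_{i\in A}|\lambda_i|\le\varphi(|A|)\|\lambda\|_A$. So, by Lemma~\ref{lem:ag}, \eqref{eq:D} implies \eqref{eq:D0}, and Lemma~\ref{lem:rank} gives \ref{m:rank} $\Longrightarrow$ \ref{m:sg}.

Assume \ref{m:wsg}, and suppose first that $I=\{1,\dots,N\}$. Define a norm on $X$ by
$$
\|a\|_Y=\inf_{v\in X}\big(\|a-v\|+\psi(N)\|v\|_\infty\big).
$$
Then $\|a\|_Y\le\|a\|$, and the dual norm is
$$
\|\phi\|_{Y'}=\max\{\|\phi\|,\|\phi\|_1/\psi(N)\}.
$$
Parts \ref{c:a}, \ref{c:b} and \ref{c:d} of Proposition~\ref{prop:core} give $\tn a\lesssim\|a\|_Y$. Lemma~\ref{lem:key} with $Q=I$ gives $|\phi(a)|\lesssim\|\phi\|_{Y'}\tn a$ for all $\phi$, that is, $\|a\|_Y\lesssim\tn a$. Hence
\begin{equation}\label{eq:Ycore}
\|a\|_Y\approx\tn a.
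\end{equation}
By Proposition~\ref{prop:core}\ref{c:e}, the basis is almost greedy for $\|\cdot\|_Y$, with constant $\lesssim1$.

Choose $\lambda$ in the unit sphere of $X'$ at which $\|\cdot\|_{Y'}$ attains its maximum $M$. Since $\|\one_A\|_Y\lesssim\psi(|A|)$, Lemma~\ref{lem:key} and \eqref{eq:Ycore} give \eqref{eq:D} with $D\lesssim1$. Also, $\|a\|_Y+|\lambda(a)|\le2\|a\|$. It remains to prove that
\begin{equation}\label{eq:goal}
\|a\|\lesssim\|a\|_Y+|\lambda(a)|.
\end{equation}

By Lemma~\ref{lem:plane} there is $C_1\lesssim1$ such that every two dimensional subspace of $X'$ contains some $\eta\ne0$ with $\|\eta\|_{Y'}\le C_1\|\eta\|$. If $M\le2C_1$, then $\|a\|\le2C_1\|a\|_Y$ and we are done. Suppose that $M>2C_1$, and let $\|\phi\|\le1$. There is $t\in\K$ such that
$$
\|\phi-t\lambda\|_{Y'}\le C_1\|\phi-t\lambda\|\le C_1(1+|t|).
$$
This is trivial if $\phi$ is a multiple of $\lambda$. If not, take $\eta$ as above in the span of $\phi$ and $\lambda$. It is not a multiple of $\lambda$ because $M>C_1$, so we may rescale it to the form $\phi-t\lambda$. Now
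$$
|t|M\le\|\phi\|_{Y'}+\|\phi-t\lambda\|_{Y'}\le M+\frac M2(1+|t|),
$$
so $|t|\le3$. Therefore $|\phi(a)|\le4C_1\|a\|_Y+3|\lambda(a)|$. Taking the supremum over $\phi$ gives \eqref{eq:goal}.

Suppose now that $I=\N$. For each $N\ge2$, the system $(x_i)_{i\le N}$ is WSG($\tau,\Lambda$) with constant $K$ in its span. Indeed, restricting the competitors can only increase $\sigma_m$. Also, if a $\tau$-greedy set for a vector $f$ of the span contains an index greater than $N$, then it contains $\supp(f)$, and it can be replaced by $\supp(f)$. The value of $\psi(1)$ for this finite system is at least that of the whole system, so $\kappa$ does not increase.

The finite case thus provides norms $\|\cdot\|_{Y_N}$ and forms $\lambda^{(N)}$, with constants independent of $N$, such that
$$
\psi(1)\|a\|_\infty\lesssim\|a\|_{Y_N}\le\|a\|\qquad\text{and}\qquad|\lambda^{(N)}(a)|\le\|a\|.
$$
For $a\in X_{00}$, let $\|a\|_Y$ and $\lambda(a)$ be the limits of $\|a\|_{Y_N}$ and $\lambda^{(N)}(a)$ along a free ultrafilter. Then $\|\cdot\|_Y$ is a norm that dominates $\|\cdot\|_\infty$. The inequalities \eqref{eq:R} and \eqref{eq:D} and the almost greedy inequality pass to the limit, and Lemma~\ref{lem:completion} completes the proof.
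\end{proof}

Theorem~\ref{thm:main} and Lemma~\ref{lem:rank}\ref{r:a} contain the implication from weak semi-greedy to almost greedy for Markushevich bases. They also identify the almost greedy constant.

\begin{corollary}\label{cor:constants}
Let $(x_i)_{i\in I}$ be a WSG($\tau$) system with constant $K$ in a Banach space, and let $Y$ and $\lambda$ be given by Theorem~\ref{thm:main}. Then
$$
K_a\approx K_q\approx1+\|\lambda\|_{Y'},
$$
with constants depending only on $K$ and $\tau$. The three quantities are finite exactly when the system is a Markushevich basis.
\end{corollary}

\begin{proof}
The last assertion follows from the equivalence and Lemma~\ref{lem:rank}\ref{r:a}. By \eqref{eq:R} and Lemma~\ref{lem:completion}, $K_q\le1+K_a\lesssim1+\|\lambda\|_{Y'}$.

Conversely, fix $a\in X_{00}$, and $m\le n$ with $a\in\Sigma_{3m}$. Take disjoint sets $G$ and $H$ of cardinality $m$, labelled so that $\sum_G|\lambda_i|\le\sum_H|\lambda_i|$, and unimodular scalars with $\varepsilon_i\lambda_i=|\lambda_i|$. For some $0\le s\le1$, the vector
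$$
f=\sum_{i\in G}\varepsilon_ix_i-s\sum_{i\in H}\varepsilon_ix_i
$$
satisfies $\lambda(f)=0$. Then $\|f\|\lesssim\varphi(m)$. As $G$ is greedy for $f$,
$$
\sum_{i\in G}|\lambda_i|=\lambda(P_Gf)\lesssim K_q\varphi(m)\lesssim K_q\|\one_G\|_Y.
$$
Split $a$, following the decreasing order of its coefficients, into three elements of $\Sigma_m$. By Lemma~\ref{lem:ag}, each has $Y$-norm $\lesssim\|a\|_Y$. Applying \eqref{eq:D} with $A=G$ to each of them gives $|\lambda(a)|\lesssim K_q\|a\|_Y$.
\end{proof}

\begin{remark}
Dilworth, Kutzarova, Schlumprecht and Wojtaszczyk \cite{DKSW} asked whether, in finite dimensions, the branch semi-greedy constant controls the branch almost greedy constant. The answer is negative \cite[Section~5]{BL}. Theorem~\ref{thm:main} shows that, together with $\tau$, it does control the semi-greedy constant. It also controls the almost greedy constant for a smaller norm, which is uniformly equivalent to the original one on a hyperplane.
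\end{remark}

Next we list all the systems that \cite[Theorem~4.2]{BL} leaves out.

\begin{corollary}\label{cor:nontotal}
Up to equivalence, the weak semi-greedy systems in Banach spaces that are not Markushevich bases are exactly the sequences $((y_i,\lambda_i))_{i\in\N}$ in $Y\oplus\K$ for which $(y_i)$ is an almost greedy basis of a Banach space $Y$ and
\begin{enumerate}[\upshape (a)]
\item\label{n:a} $0<\liminf_i|\lambda_i|\le\sup_i|\lambda_i|<\infty$;
\item\label{n:b} $\varphi(m)/m\to0$;
\item\label{n:c} there is $C$ such that $|\lambda(a)|\le C\dfrac m{\varphi(m)}\|a\|_Y$ for all $m$ and all $a\in\Sigma_m$.
\end{enumerate}
None of these systems is superdemocratic. If $Y$ has nontrivial type, then \ref{n:b} and \ref{n:c} follow from \ref{n:a}.
\end{corollary}

\begin{proof}
Let $\mu_m=\sup_{|B|=m}\|\lambda\|_B$. By Lemma~\ref{lem:ag}, \eqref{eq:D} is equivalent to the existence of $D'$ such that
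\begin{equation}\label{eq:mu}
\mu_m\le D'\Big(1+\frac1{\varphi(m)}\sum_{i\in A}|\lambda_i|\Big)\qquad(|A|=m).
\end{equation}
By Theorem~\ref{thm:main} and Lemma~\ref{lem:rank}, we must show that \ref{n:a}--\ref{n:c} hold if and only if \eqref{eq:mu} holds and $\mu_m\to\infty$.

Assume the latter. The case $m=1$ shows that $(\lambda_i)$ is bounded. If $\liminf|\lambda_i|=0$, then \eqref{eq:mu} gives $\mu_m\le D'$ for all $m$, which is impossible. So \ref{n:a} holds. Now \eqref{eq:mu} gives $\mu_m\le D'(1+m\sup_i|\lambda_i|/\varphi(m))$. This yields \ref{n:b}, and also \ref{n:c} because $\varphi(m)\le m\varphi(1)$.

Conversely, \ref{n:a} gives $c>0$ and $m_0$ such that $\sum_{i\in A}|\lambda_i|\ge c|A|$ when $|A|\ge m_0$. Then \ref{n:c} implies \eqref{eq:mu} for $m\ge m_0$, and for $m<m_0$ we use $\mu_m\le\mu_{m_0}$. Also, $\mu_m\ge cm/\varphi(m)$ for $m\ge m_0$, and this tends to infinity by \ref{n:b}.

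For $|A|=m\ge m_0$, one choice of signs gives $|\sum_A\varepsilon_i\lambda_i|\ge cm$. Choosing signs one at a time, we can instead achieve $|\sum_A\varepsilon_i\lambda_i|\le\sup_i|\lambda_i|$. By \ref{n:b}, the norms of the corresponding signed sums in $Y\oplus\K$ are not uniformly comparable. So the system is not superdemocratic.

Finally, suppose that $Y$ has type $r>1$, and let $j\le m$. Split a set of $m$ indices into $\lceil m/j\rceil$ blocks of size at most $j$, and average over signs that are constant on the blocks. Lemma~\ref{lem:ag} gives $\varphi(m)\le C_1(m/j)^{1/r}\varphi(j)$, whence \ref{n:b}. For $a\in\Sigma_m$, the same lemma gives
$$
\|a\|_1=\sum_{j=1}^ma_j^*\le C_2\|a\|_Y\sum_{j=1}^m\frac1{\varphi(j)}\le C_3\frac m{\varphi(m)}\|a\|_Y,
$$
and \ref{n:c} follows from \ref{n:a}.
\end{proof}

In particular, superdemocracy can be added to the equivalent conditions of \cite[Theorem~4.2]{BL}. This is false in quasi-Banach spaces \cite[Theorem~1.5]{ABM}. In general, condition \ref{n:c} cannot be omitted, even for greedy bases.

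\begin{example}
Let $Y$ be the completion of $c_{00}$ under the Schreier type norm
$$
\|a\|_Y=\sup\Big\{(1+\log|E|)^{-1/2}\sum_{i\in E}|a_i|\colon 1\le|E|\le\min E\Big\},
$$
and let $(y_i)$ be its unit vector basis. This basis is greedy and $\varphi(m)/m\to0$, but the system $x_i=(y_i,1)$ in $Y\oplus_1\K$ is not semi-greedy.
\end{example}

\begin{proof}
The basis is $1$-unconditional. If $|A|=m$, the last $\lceil m/2\rceil$ elements of $A$ form an admissible set $E$. Hence $\|\one_A\|_Y$ is comparable to $m(1+\log m)^{-1/2}$, and the basis is greedy by \cite{KT}.

All coefficients of $u=(0,1)$ vanish, so $A=\{m,\dots,2m-1\}$ is greedy for $u$. Since $A$ is admissible, $d_A(u)\ge(1+\log m)^{-1/2}$. On the other hand, $\|\sum_{i\le m}y_i/i\|_Y\le1$. With $H_m=\sum_{i\le m}1/i$, this gives
$$
\sigma_m(u)\le\Big\|u-H_m^{-1}\sum_{i\le m}x_i/i\Big\|\le H_m^{-1}.
$$
Thus $d_A(u)/\sigma_m(u)\to\infty$.
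\end{proof}

\section{Nonlocally convex spaces.}\label{sec:quasi}

By Lemma~\ref{lem:rank}\ref{r:a}, the basis constructed in \cite{B26} is not a rank one perturbation of an almost greedy basis. So the description in Theorem~\ref{thm:main} needs some assumption on the space. The following one is enough.

\begin{definition}
A $p$-Banach space $X$ is \emph{normed by finite rank operators} if there are $c>0$ and a family of linear operators $R_\alpha$ from $X$ into finite dimensional $p$-normed spaces $F_\alpha$ such that
$$
c\|f\|\le\sup_\alpha\|R_\alpha f\|\le\|f\|\qquad(f\in X).
$$
\end{definition}

Every Banach space has this property, by the Hahn--Banach theorem. So does every subspace of a $p$-Banach space with the bounded approximation property, in particular of one with a Schauder basis. This covers all subspaces of $\ell_p$ and of the Hardy space $H_p$ (see \cite{W84}) for $0<p<1$.

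\begin{theorem}\label{thm:quasi}
Let $X$ be a $p$-Banach space normed by finite rank operators, and let $(x_i)_{i\in\N}$ be a system in $X$. The following are equivalent:
\begin{enumerate}[\upshape (i)]
\item\label{q:wsg} The system is WSG($\tau,\Lambda$) for some $\tau$ and $\Lambda$.
\item\label{q:rank} The system is the rank one perturbation of an almost greedy basis of a quasi-Banach space by a linear form that satisfies \eqref{eq:D0}.
\end{enumerate}
In that case, either the system is almost greedy, or $\bigcap_i\ker x_i'$ is one dimensional.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:rank} gives \ref{q:rank} $\Longrightarrow$ \ref{q:wsg} and the last assertion.

Assume \ref{q:wsg}. Let $Y$ be the space constructed in the proof of Theorem~\ref{thm:transfer}, so that $\|\cdot\|_Y\approx\tn\cdot$. Let $Z$ be the $\ell_\infty$-sum of the spaces $F_\alpha$, and let $R=(R_\alpha)_\alpha\colon X\to Z$. Fix a free ultrafilter $\mathcal U$ on $\N$. By \eqref{eq:bounded}, the limits $u_\alpha=\lim_{\mathcal U}R_\alpha x_i$ exist and define an element $u\in Z$. We claim that for every $a\in X_{00}$ there is $t\in\K$ such that
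\begin{equation}\label{eq:line}
\|Ra-tu\|\le\tn a.
\end{equation}

Let $a\in\Sigma_m$ and $\rho=\tn a/\psi(1)$. Fix $\epsilon>0$ and a finite set $E$ of indices $\alpha$. Choose a set $A$ of $m$ integers, disjoint from $\supp(a)$, such that $\|R_\alpha x_i-u_\alpha\|\le\epsilon$ for all $i\in A$ and $\alpha\in E$. By Proposition~\ref{prop:core}\ref{c:c} there is $w=\sum_{i\in A}w_ix_i$ with $\|a-w\|\le\tn a$, and \eqref{eq:psi} gives $|w_i|\le\rho$. Then $t=\sum_{i\in A}w_i$ satisfies
$$
|t|\le m\rho\qquad\text{and}\qquad\|R_\alpha a-tu_\alpha\|^p\le\tn a^p+m(\epsilon\rho)^p\quad(\alpha\in E).
$$
As $E$ and $\epsilon$ vary, these conditions define compact sets of scalars with the finite intersection property. Any common point satisfies \eqref{eq:line}.

If $u=0$, then $c\|a\|\le\tn a$, and \ref{q:rank} holds with $\lambda=0$. Otherwise, choose $\alpha$ with $u_\alpha\ne0$ and a linear form $\eta$ on $F_\alpha$ with $\eta(u_\alpha)=1$. Put $\lambda=\eta\circ R_\alpha\in X'$. By \eqref{eq:line}, $|\lambda(a)-t|\le\|\eta\|\tn a$, so
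$$
c^p\|a\|^p\le\tn a^p+\|u\|^p\big(|\lambda(a)|+\|\eta\|\tn a\big)^p.
$$
Together with Proposition~\ref{prop:core}\ref{c:a} and the continuity of $\lambda$, this proves \eqref{eq:R}.

Finally, let $|A|=|B|$ and $a\in X_B$. Take $w\in X_A$ with $\|a-w\|\le\tn a$. Then $\|w\|_Y\lesssim\|a\|_Y$, and
$$
|\lambda(a)|\le\|\lambda\|_{X'}\tn a+\|\lambda\|_A\|w\|_Y.
$$
This gives \eqref{eq:D0}.
\end{proof}

\begin{corollary}
Let $X$ be an infinite dimensional closed subspace of a quasi-Banach space with the bounded approximation property, for instance of $\ell_p$ or $H_p$ with $0<p<1$. For a Markushevich basis of $X$, the following are equivalent:
\begin{enumerate}[\upshape (i)]
\item It is WSG($\tau,\Lambda$) for some $\tau$ and $\Lambda$.
\item It is semi-greedy.
\item It is almost greedy.
\end{enumerate}
\end{corollary}

\begin{proof}
The three conditions are invariant under renorming, so we may assume that the ambient space is a $p$-Banach space. An almost greedy basis has the transfer property with $Y=X$. The result now follows from Theorems~\ref{thm:transfer} and~\ref{thm:quasi}.
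\end{proof}

\begin{remark}
The space in \cite{B26} has a separating dual, so that weaker hypothesis does not suffice in Theorem~\ref{thm:quasi}. The same example shows that, for $p<1$, the constants in Theorem~\ref{thm:quasi} cannot be made uniform over finite dimensional spaces. If they could, the limiting argument in the proof of Theorem~\ref{thm:main}, applied to the finite sections of that basis, would represent it as a rank one perturbation of an almost greedy basis.
\end{remark}

\end{document}
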